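\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\diam}{diam}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Monostable transition fronts via explicit barriers]{Transition fronts for inhomogeneous monostable reaction-diffusion equations via explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tao, Zhu, and Zlato\v s on the existence of transition fronts for one-dimensional reaction-diffusion equations with inhomogeneous monostable reactions. The fronts are again trapped between two functions of a solution to the linearized equation. Here both functions are given by explicit formulas and are verified together, so that traveling fronts, phase plane analysis, and asymptotic theory of ODEs are no longer needed. The result is obtained for a somewhat larger range of parameters.
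\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq:pde}
u_t=u_{xx}+f(x,u)
\end{equation}
on the real line, and those of its solutions that describe the state $1$ advancing into the state $0$. An entire solution $u:\bbR^2\to[0,1]$ is called a (right-moving) {\it transition front} \cite{BH} if
\begin{equation}\label{eq:limits}
\lim_{x\to-\infty}u(t,x)=1\qquad\text{and}\qquad\lim_{x\to\infty}u(t,x)=0
\end{equation}
for all $t\in\bbR$, and if for all $\eps\in(0,\frac12)$,
\begin{equation}\label{eq:width}
\sup_{t\in\bbR}\,\diam\{x\in\bbR \,|\, \eps\le u(t,x)\le 1-\eps\}<\infty .
\end{equation}

Our hypotheses are those of \cite{TZZ}. The reaction $f$ is Lipschitz on $\bbR\times[0,1]$, the derivative $a(x):=f_u(x,0)$ exists and is positive, and
\begin{equation}\label{eq:f}
f(x,0)=f(x,1)=0,\qquad a(x)g_0(u)\le f(x,u)\le a(x)g_1(u).
\end{equation}
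The functions $g_0,g_1\in C^1([0,1])$ are such that
\begin{gather}
g_0(0)=g_1(0)=g_0(1)=0,\qquad g_0'(0)=g_1'(0)=1, \label{eq:g1}\\
g_0>0\quad\text{and}\quad g_0'\le 1\le g_1'\quad\text{on }(0,1), \label{eq:g2}\\
\int_0^1\frac{g_1(u)-g_0(u)}{u^2}\,du<\infty. \label{eq:dini}
\end{gather}
Note that $a$ is bounded, and it is continuous because it is the uniform limit of $f(\cdot,u)/u$ as $u\to0$. We write
\[
a_-:=\inf_{\bbR} a,\qquad a_+:=\sup_{\bbR} a,\qquad \nu:=\sup_{u\in(0,1]}\frac{g_1(u)}u\ge 1 .
\]
The case $\nu=1$ is that of {\it KPP reactions}.

When $f$ does not depend on $x$, the basic examples of transition fronts are the traveling fronts $U(x-ct)$ of \cite{Fisher,KPP}. In general media, fronts exist for ignition reactions \cite{MRS,NolRyz}, but Nolen, Roquejoffre, Ryzhik, and Zlato\v s \cite{NRRZ} showed that they can fail to exist for KPP reactions. The positive results in \cite{NRRZ}, as well as the more general ones of Zlato\v s \cite{Zla}, start from the linearized equation
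\begin{equation}\label{eq:lin}
v_t=v_{xx}+a(x)v.
\end{equation}
Let $\lambda_0\in[a_-,a_+]$ be the top of the spectrum of $\partial_{xx}+a(x)$ on $L^2(\bbR)$. For $\lambda>\lambda_0$, the problem
\begin{equation}\label{eq:phi}
\phi''+a(x)\phi=\lambda\phi,\qquad \phi(0)=1,\qquad \lim_{x\to\infty}\phi(x)=0
\end{equation}
has a unique solution $\phi_\lambda$, which is positive (see Section \ref{S2}). Then $v_\lambda(t,x):=e^{\lambda t}\phi_\lambda(x)$ solves \eqref{eq:lin}, and one looks for a front $u_\lambda$ such that
\begin{equation}\label{eq:tail}
\lim_{x\to\infty}\frac{u_\lambda(t,x)}{v_\lambda(t,x)}=1\qquad\text{for all }t\in\bbR.
\end{equation}

The idea of using barriers of the form $h(v_\lambda)$ for this purpose is due to Zlato\v s \cite{Zla}, who built a sub-solution from a traveling front for the reaction $g_0$. Tao, Zhu, and Zlato\v s \cite{TZZ} reached non-KPP reactions by adding a super-solution, built from a trajectory of $U''+cU'+g_1(U)=0$. Each of the two constructions requires a phase plane argument to determine the sign of $h''$, as well as a theorem of Uchiyama \cite{Uch} on the decay of $U$ to get $h'(0)=1$. Later work on KPP reactions includes \cite{LimZla} for non-local diffusion and \cite{NadRos,LXZZ} for almost periodic media. We are not aware of another proof of the theorem of \cite{TZZ}.

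That theorem also addresses {\it critical fronts}. A transition front $u_C$ is critical if for each transition front $u\not\equiv u_C$,
\begin{equation}\label{eq:crit}
u_C(t,x)=u(t,x)\quad\Longrightarrow\quad [u_C(t,y)-u(t,y)](y-x)<0\ \text{ for all }y\ne x.
\end{equation}
As in \cite{TZZ}, their existence will be deduced from the following result of Nadin \cite{Nadin}, which holds for all Lipschitz $f$ with $f(x,0)=f(x,1)=0$.
\begin{itemize}
\item[(N)] {\it Equation \eqref{eq:pde} has an entire solution $0<u_C<1$ that satisfies \eqref{eq:crit} for each entire solution $u\not\equiv u_C$ with values in $(0,1)$. It is monotone in $t$, and it is a transition front if \eqref{eq:pde} has at least one transition front.}
\end{itemize}

We prove the following.

\begin{theorem}\label{T}
Assume \eqref{eq:f}--\eqref{eq:dini}. For each $\lambda\in(\lambda_0,2a_-)$ such that
\begin{equation}\label{eq:range}
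\lambda\le 2a_- -\frac{2\sqrt{\nu-1}}{\sqrt\nu+\sqrt{\nu-1}}\,a_-,
\end{equation}
there is a transition front $u_\lambda$ for \eqref{eq:pde} that satisfies $(u_\lambda)_t>0$ and \eqref{eq:tail}. If the right-hand side of \eqref{eq:range} exceeds $\lambda_0$, then there is also a critical front $u_C$, and $(u_C)_t>0$.
\end{theorem}

{\it Remarks.} 1. This contains \cite[Theorem 1.1]{TZZ}, which has $a_+$ in place of the last $a_-$ in \eqref{eq:range}. The gain comes only from using the bound \eqref{eq:grad} below in its sharp form, and that form is implicit in \cite{Zla}.
\smallskip

2. The construction of $u_\lambda$ uses no outside results other than basic linear and parabolic theory. We use (N) only for the last sentence of the theorem.
\smallskip

3. As in \cite{TZZ,Zla}, one can replace $v_\lambda$ by $\int v_\lambda\,d\mu(\lambda)$, where $\mu$ is a non-zero finite positive measure carried by a compact set of admissible $\lambda$. Indeed, the bounds \eqref{eq:grad} and \eqref{eq:decay} hold with uniform constants on such a set, so they pass to the integral.
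\smallskip

The barriers are provided by the next lemma. From now on we let $f(x,u):=0$ for $u>1$, which keeps $f$ Lipschitz.

\begin{lemma}\label{L}
Assume \eqref{eq:f}--\eqref{eq:dini}, and let $\alpha\in(0,1)$ satisfy $(1+\alpha)^2\ge4\nu\alpha$. There are bijections $h_-:(0,\infty)\to(0,1)$ and $h_+:(0,\infty)\to(0,\infty)$, with positive and locally Lipschitz derivatives, such that
\begin{equation}\label{eq:h}
h_-(s)\le s\le h_+(s),\qquad \lim_{s\to0}\frac{h_\pm(s)}s=1,
\end{equation}
and the following holds. If $v>0$ solves \eqref{eq:lin} on $\bbR^2$, with $v_t>0$ and
\begin{equation}\label{eq:alpha}
v_x^2\le\alpha\,a(x)v^2,
\end{equation}
then $h_-(v)$ is a sub-solution and $h_+(v)$ is a super-solution of \eqref{eq:pde}, with the differential inequalities holding almost everywhere.
\end{lemma}

Our contribution is the proof of this lemma. Instead of solving an ODE for $h$, we prescribe $sh'(s)$ as a function $P$ of $h(s)$. This leaves a first order inequality for $P$, which is preserved by minima and maxima. We then take
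\[
P_+(u)=\min\{u+\Omega(u),\,ku\}\qquad\text{and}\qquad P_-(u)=\max\{u-\Omega(u),\,\delta g_0(u)\},
\]
where $k,\delta$ are constants and $\Omega$ is a multiple of an average of dilations of $g_1-g_0$. The sign of $h''$ plays no role, and $h'(0)=1$ follows directly from \eqref{eq:dini}.

Several ingredients are borrowed. Trial functions such as $P$ appear in the formula of Hadeler and Rothe \cite{HadRot} for the minimal speed of traveling fronts (see also \cite{AHR}). The function $ku$ corresponds to one side of the invariant triangle in \cite{TZZ}, and $u-\Omega(u)$ plays the role of the familiar sub-solution $v-Cv^{1+\eps}$ (see, e.g., \cite{NadRos}). Section \ref{S2} follows the scheme of \cite{Zla,TZZ}. The two estimates on $\phi_\lambda$ there are from \cite{Zla}, and we include short proofs of both.

\section{Proof of Theorem \ref{T} (using Lemma \ref{L})}\label{S2}

Fix $\lambda$ as in the theorem. Then $0<a_-\le\lambda_0<\lambda$, and we let $M:=\sqrt{\lambda-a_-}$. The definition of $\lambda_0$ gives
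\begin{equation}\label{eq:Q}
Q(\psi):=\int_\bbR\left[(\psi')^2+(\lambda-a)\psi^2\right]\ge(\lambda-\lambda_0)\int_\bbR\psi^2\qquad\text{for }\psi\in H^1(\bbR).
\end{equation}

We first recall why $\phi_\lambda$ exists. By \eqref{eq:Q}, $\sqrt Q$ is an equivalent norm on $H^1(\bbR)$, so $Q$ has a minimizer subject to $\psi(0)=1$. This solves the ODE in \eqref{eq:phi} on $(0,\infty)$, and we continue it from there to a solution $\phi$ on $\bbR$. For each $x$ we have $\phi\in H^2(x,\infty)$, and so
\begin{equation}\label{eq:parts}
\int_x^\infty\left[(\phi')^2+(\lambda-a)\phi^2\right]=-\phi(x)\phi'(x).
\end{equation}
If $\phi(x)=0$, then $\psi=\phi\chi_{(x,\infty)}$ violates \eqref{eq:Q}, so $\phi>0$. Any two solutions of \eqref{eq:phi} have zero Wronskian, as one sees by letting $x\to\infty$. Thus $\phi_\lambda=\phi$ is unique.

Next, $\phi''-M^2\phi=(a_--a)\phi\le0$, so variation of constants yields
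\[
0<\phi(x+s)\le\phi(x)\cosh Ms+M^{-1}\phi'(x)\sinh Ms\qquad\text{for all }x,s\in\bbR.
\]
Dividing by $\cosh Ms$ and taking $s\to\pm\infty$, we obtain
\begin{equation}\label{eq:grad}
|\phi'|\le M\phi.
\end{equation}

Now let $F(x):=\int_x^\infty\phi^2$. Apply \eqref{eq:Q} to the function $\psi$ equal to $\phi(y)$ for $y\ge x$ and to $\phi(x)e^{y-x}$ for $y<x$. With $B:=(M+1+\lambda)/(\lambda-\lambda_0)$, we get from \eqref{eq:parts} and \eqref{eq:grad} that $F\le B\phi^2=-BF'$. Hence for $y\ge x$,
\begin{equation}\label{eq:decay}
\phi(y)^2=-2\int_y^\infty\phi\phi'\le2MF(y)\le 2Me^{-(y-x)/B}F(x)\le2MBe^{-(y-x)/B}\phi(x)^2.
\end{equation}
In particular, $\phi(x)\to\infty$ as $x\to-\infty$.

By \eqref{eq:grad}, the function $v:=v_\lambda$ satisfies \eqref{eq:alpha} with $\alpha:=(\lambda-a_-)/a_-\in(0,1)$. Condition \eqref{eq:range} says that $\sqrt\alpha\le\sqrt\nu-\sqrt{\nu-1}$, which gives $\alpha^{1/2}+\alpha^{-1/2}\ge2\sqrt\nu$. So Lemma \ref{L} applies, and we let $w_\pm:=h_\pm(v)$.

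Let $u_n$ solve \eqref{eq:pde} for $t>-n$, with $u_n(-n,\cdot)=w_-(-n,\cdot)$. The comparison principle gives $w_-\le u_n\le\min\{w_+,1\}$. (It applies because $w_\pm$ have locally bounded weak derivatives $\partial_t,\partial_x,\partial_{xx}$, while $w_--u_n$ and $u_n-w_+$ are bounded above.) Since $w_-$ increases in $t$, we have $u_n(-n+\tau,\cdot)\ge u_n(-n,\cdot)$ for all $\tau>0$, and another comparison shows that $u_n$ is non-decreasing in $t$. Interior parabolic estimates yield a subsequence converging locally uniformly to a classical entire solution $u_\lambda$, non-decreasing in $t$, with
\begin{equation}\label{eq:sandwich}
h_-(v)\le u_\lambda\le\min\{h_+(v),1\}.
\end{equation}
This and \eqref{eq:h} prove \eqref{eq:limits} and \eqref{eq:tail}. If $x<y$ both belong to the set in \eqref{eq:width}, then \eqref{eq:sandwich} gives
\[
\frac{\phi(y)}{\phi(x)}=\frac{v(t,y)}{v(t,x)}\ge\frac{h_+^{-1}(\eps)}{h_-^{-1}(1-\eps)},
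\]
so \eqref{eq:decay} bounds $y-x$ independently of $t$. Thus $u_\lambda$ is a transition front.

If the right-hand side of \eqref{eq:range} exceeds $\lambda_0$, then an admissible $\lambda$ exists, and hence so does a transition front. All transition fronts have values in $(0,1)$ by the strong maximum principle, so (N) provides a critical front $u_C$ that is monotone in $t$.

It remains to check that any transition front $u$ that is monotone in $t$ has $u_t>0$. If $u_t(t,\cdot)\le0$ for some $t$, then $u(t,\cdot)$ is concave and bounded, hence constant, contrary to \eqref{eq:limits}. So $u_t\ge0$, and $u_t(t,\cdot)\not\equiv0$ for each $t$. With $\Lambda$ the Lipschitz constant of $f$, the difference quotients $z:=[u(\cdot+\tau,\cdot)-u]/\tau\ge0$ satisfy $z_t\ge z_{xx}-\Lambda z$. Hence $z(t,\cdot)\ge e^{-\Lambda}G*z(t-1,\cdot)$, with $G$ the heat kernel at time 1. By Fatou's lemma the same holds for $u_t$, and so $u_t>0$. \qed

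\section{Proof of Lemma \ref{L}}\label{S3}

{\it Step 1: Reduction to a first order inequality.} Suppose that $sh'(s)=P(h(s))$, with $P$ positive and locally Lipschitz, and let $w:=h(v)$. Then $w_t=P(w)v_t/v$ and $w_x=P(w)v_x/v$. Since $w_t>0$, the function $P$ is differentiable at $w(t,x)$ for almost every $(t,x)$. At such points \eqref{eq:lin} gives
\begin{equation}\label{eq:chain}
w_t-w_{xx}=a(x)N[P](w),\qquad\text{where}\quad N[P]:=P\,(1+\theta-\theta P')
\end{equation}
and $\theta:=v_x^2/(av^2)\in[0,\alpha]$.

Let $\omega:=g_1-g_0$ on $[0,1]$ and $\omega:=\omega(1)$ on $(1,\infty)$. By \eqref{eq:g1}--\eqref{eq:dini}, $\omega\ge0$ is continuous and non-decreasing, $\omega(1)\ge1$, and $\int_0^\infty\omega(u)u^{-2}du<\infty$. On $[0,1]$ we also have
\[
u-\omega(u)\le g_0(u)\le u\le g_1(u)\le u+\omega(u).
\]
In view of \eqref{eq:f} and \eqref{eq:chain}, we therefore want functions $P_-$ on $(0,1)$ and $P_+$ on $(0,\infty)$ such that, at their points of differentiability and for all $\theta\in[0,\alpha]$,
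\begin{equation}\label{eq:goal}
N[P_-](u)\le g_0(u)\qquad\text{and}\qquad N[P_+](u)\ge\min\{u+\omega(u),\nu u\}.
\end{equation}

{\it Step 2: The functions $P_\pm$.} Let $k:=\frac{1+\alpha}{2\alpha}>1$. Since $\alpha k<1$, we can pick $m>1$ with $\alpha km<1$. Put $K:=m/(1-\alpha km)$ and
\[
\Omega(u):=K\int_1^\infty\frac{\omega(su)}{s^{m+1}}\,ds=Ku^m\int_u^\infty\frac{\omega(r)}{r^{m+1}}\,dr\qquad(u>0).
\]
Then $\Omega\in C^1((0,\infty))$ and
\begin{equation}\label{eq:Omega}
(1-\alpha km)\,\Omega\ge\omega,\qquad u\Omega'\le m\Omega,\qquad\int_0^\infty\frac{\Omega(u)}{u^2}\,du=\frac K{m-1}\int_0^\infty\frac{\omega(u)}{u^2}\,du<\infty.
\end{equation}
These follow, in order, from the monotonicity of $\omega$, the monotonicity of $u^{-m}\Omega(u)$, and Fubini's theorem. With $\delta:=(2+\|g_0'\|_\infty)^{-1}$, define
\[
P_+(u):=\min\{u+\Omega(u),\,ku\}\qquad\text{and}\qquad P_-(u):=\max\{u-\Omega(u),\,\delta g_0(u)\}.
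\]

At a point $u$ where $P_\pm$ is differentiable, its value and derivative are those of one of the two functions defining it. If that function is $P=u\pm\Omega$, then $0<P(u)\le ku$, and \eqref{eq:Omega} gives
\[
\pm\big(N[P]-u\big)=\Omega-\theta P\,\Omega'\ge(1-\alpha km)\,\Omega\ge\omega.
\]
In the two remaining cases we have
\begin{align*}
N[ku]&=k\big(1-\theta(k-1)\big)u\ge k\big(1-\alpha(k-1)\big)u=\frac{(1+\alpha)^2}{4\alpha}\,u\ge\nu u,\\
N[\delta g_0]&=\delta g_0\,(1+\theta-\theta\delta g_0')\le\delta\big(2+\|g_0'\|_\infty\big)g_0=g_0.
\end{align*}
This proves \eqref{eq:goal}.

\smallskip
{\it Step 3: The functions $h_\pm$.} We have $|P_\pm(u)-u|\le\Omega(u)$, as well as $P_\pm(u)\ge\delta u/2$ for small $u$. By \eqref{eq:Omega}, the integrals in
\[
H_\pm(u):=u\exp\int_0^u\left(\frac1{P_\pm(r)}-\frac1r\right)dr
\]
therefore converge. We get $(\ln H_\pm)'=1/P_\pm>0$ and $H_\pm(u)/u\to1$ as $u\to0$. Also, $P_-(u)\le u\le P_+(u)$ gives $H_+(u)\le u\le H_-(u)$.

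Since $P_+(u)\le ku$, we have $H_+(u)\to\infty$ as $u\to\infty$. Since $\Omega(1)\ge\omega(1)\ge1$, the function $P_-$ vanishes at $1$. It is Lipschitz on $[\frac12,1]$, so $H_-(u)\to\infty$ as $u\to1$. Hence $H_-:(0,1)\to(0,\infty)$ and $H_+:(0,\infty)\to(0,\infty)$ are increasing bijections. Their inverses $h_\pm$ satisfy \eqref{eq:h} and $sh_\pm'(s)=P_\pm(h_\pm(s))$, so Steps 1 and 2 show that they have all the required properties. \qed

\end{document}
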